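\documentclass[a4paper]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large \bf Nonexistence of stationary responses for two-dimensional
Navier--Stokes equations with aperiodic forcing -- a topological proof}

\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the Navier--Stokes equations on the two-dimensional torus with a
stationary force need not have a stationary solution which is a measurable
function of the force. Examples exist for every viscosity and over every
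aperiodic ergodic flow, with four Fourier modes forced. They include independent
random pulses and, for every nonresonant frequency vector, an open set of
quasi-periodic forces. The obstruction is topological.
\end{abstract}

\section{Introduction}

We show that the classical existence theorems for steady and time-periodic
solutions of the Navier--Stokes equations extend to no other kind of stationary
time dependence. For every aperiodic ergodic flow we construct a force driven by
this flow such that no solution is driven by it. We exclude also solutions which
are unstable, which depend on the future of the force, or which depend on the
force only measurably.

We first recall the problem. A steady force of any size admits a steady solution
\cite{L}, and a periodic force of any size admits a solution with the same period
\cite{P,Y}. Both facts follow from a priori bounds and a fixed point theorem. For
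a quasi-periodic or a stationary random force the bounds are the same, and they
give a stationary solution on an enlarged probability space, see e.g.\ \cite{CF}.
The question is whether the enlargement can be avoided. A solution for which it
can is called a response, or a random fixed point. These are the solutions sought
in KAM theory \cite{Mo,FM}, and the ones around which invariant manifolds of the
stochastic equations are built \cite{MZ}. To our knowledge their existence has
been decided only in perturbative regimes.

Our construction has three steps. In the first we use a finite group acting on a
disc without a fixed point to obtain families of maps of $\R^N$ which have no
invariant section, even up to a small uniform error. In the second we approximate
any such family by time shifts of the Navier--Stokes equations on a prescribed
ball. This requires a force whose absorbing ball may be much larger than the
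prescribed one, so a response could lie in between. The third step removes this
possibility. The state is held in small trapping regions, by a force chosen in
advance, until the prescribed ball has become absorbing.

We work with the equation for the vorticity,
\begin{equation}
  \label{eq:NS}
  \partial_t w+(\mathcal{K}w\cdot\nabla)w-\nu\Delta w=f(t,x),\qquad
  x\in(\R/2\pi\Z)^2,
\end{equation}
where $\mathcal{K}=(-\partial_2,\partial_1)\Delta^{-1}$. The viscosity $\nu>0$ is
arbitrary and is fixed throughout. The phase space $H$ consists of the real $L^2$
functions with zero mean, and
\[
  E=\mathrm{span}\{\cos x_1,\ \sin x_1,\ \cos(x_1+x_2),\ \sin(x_1+x_2)\}.
\]
Let $(\tau_t)_{t\in\R}$ be a measurable, measure preserving flow on a standard
probability space $(\Omega,\Prob)$, and let $F\colon\Omega\to H$ be bounded and
measurable. A \emph{response} to $F$ is a measurable map $U\colon\Omega\to H$ such
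that, for almost every $\xi\in\Omega$, the function $t\mapsto U(\tau_t\xi)$ agrees
for almost all $t\in\R$ with a solution of \eqref{eq:NS} with $f(t)=F(\tau_t\xi)$.

\begin{theorem}
  \label{thm:main1}
  For an ergodic flow $(\tau_t)$ the following conditions are equivalent.
  \begin{description}
    \item[(i)] Every bounded measurable $F\colon\Omega\to H$ has a response.
    \item[(ii)] Every bounded measurable $F\colon\Omega\to E$ has a response.
    \item[(iii)] The measure $\Prob$ is carried by a fixed point or by a periodic
    orbit.
  \end{description}
\end{theorem}

The next two theorems show that the failure occurs within the standard classes of
forces, and that small perturbations do not remove it.

\begin{theorem}
  \label{thm:main2}
  There exist $T,\delta>0$ and $f_0,f_1,f_2\in C_c^\infty((0,T);E)$ with the
  following property. Let $\eta=(\eta_j)_{j\in\Z}$ be independent, identically
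  distributed elements of $C([0,T];H)$. Assume that their law is carried by the
  union of the three balls of radius $\delta$ centred at $f_0,f_1,f_2$, and that it
  charges each of these balls. Put $f(jT+t)=\eta_j(t)$ for $0\leq t<T$.

  Then for no integer $p\geq1$ is there a measurable $H$-valued function $V$ of the
  sequence $\eta$ such that, almost surely, the solution of \eqref{eq:NS} with
  $w(0)=V(\eta)$ satisfies $w(pT)=V\bigl((\eta_{j+p})_{j\in\Z}\bigr)$.
\end{theorem}

Let $\T=\R/\Z$. We call $\omega\in\R^m$ \emph{nonresonant} if its components are
rationally independent.

\begin{theorem}
  \label{thm:main3}
  Let $m\geq2$ and let $\omega^*\in\R^m$ be nonresonant. There exist a
  trigonometric polynomial $F^*\colon\T^m\to E$ and $\delta>0$ such that, for every
  nonresonant $\omega$ with $|\omega-\omega^*|<\delta$ and every continuous
  $F\colon\T^m\to H$ with $\max\|F-F^*\|<\delta$,
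  \begin{description}
    \item[(i)] $F$ has no response over the flow $\tau_t\varphi=\varphi+\omega t$,
    \item[(ii)] equation \eqref{eq:NS} with $f(t)=F(\omega t)$ has no Bohr almost
    periodic solution.
  \end{description}
\end{theorem}

It matters in Theorem~\ref{thm:main2} that $V$ may depend on the whole sequence
$\eta$. The solutions given by fixed point theorems are often unstable, and an
unstable response depends on the future, as the equation $x'=x+f(t)$ already
shows. Theorem~\ref{thm:main3} applies to analytic forces and Diophantine
frequencies, so responses do not even exist for a dense set of pairs
$(F,\omega)$. Part (i) concerns all measurable functions of the phases of the
force. Part (ii) adds that, on the same open set, admitting further frequencies
produces no continuous one. The condition $m\geq2$ is sharp by \cite{P,Y}.

The known positive results are perturbative. For small almost periodic forces
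they go back to Prouse \cite{Pr}, see also \cite{LZ}. Small quasi-periodic
responses are constructed in \cite{Mo}, and uniformly in the viscosity in
\cite{FM}. For white noise and large viscosity the random fixed point is obtained
in \cite{Ma}. For the viscous Burgers equation, in contrast, no smallness is needed
\cite{Si}. The closest negative results known to us concern finite-dimensional
systems designed for the purpose. Ochs and Oseledets \cite{OO} constructed random
dynamical systems on a ball without random fixed points. Opial \cite{Op} and Fink
and Frederickson \cite{FF} found almost periodic ODEs with bounded solutions, none
of which is almost periodic. In our setting the equation is given, only an additive
force may be chosen, and the conclusion holds on an open set of forces.

Several of our tools come from other work. Finite group actions on discs without
fixed points were discovered by Floyd and Richardson \cite{FR}, and we use the
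abelian example of Oliver \cite{O}. Section~\ref{sec:approx} follows the saturation
method of Agrachev and Sarychev \cite{AS1}, in the scaling form of \cite{GHM} and
with the four modes of \cite{HM}. Steering many initial states by one control is
studied in finite dimension in \cite{AS2}. The diagonal commutators of
Lemma~\ref{lem:rot} were used by Bedrossian and Punshon-Smith \cite{BP} to generate
the special linear algebra for Galerkin projections. Rounding by a staircase
function is a standard device for simulating maps by ODEs \cite{Br}, and
Theorem~\ref{thm:stretch} is a stretching argument of the kind used in \cite{KY}.

\subsection{Notation}

The norm of $H$ is $\|\cdot\|$, and $|\cdot|$ is the Euclidean norm. We put
$\Z^2_*=\Z^2\setminus\{0\}$, $e_k=e^{ik\cdot x}$,
$E_k=\mathrm{span}\{\cos k\cdot x,\sin k\cdot x\}$ and $k\times l=k_1l_2-k_2l_1$.
We identify $\R^N$ with the span of the first $N$ elements of a real orthonormal
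trigonometric basis of $H$. The orthogonal projection onto it is denoted by $\pi$.

For $f\in L^\infty(0,T;H)$ we call $T$ the \emph{length} of $f$, and we denote by
$\Phi(f)\colon H\to H$ the \emph{time shift} $w(0)\mapsto w(T)$ for \eqref{eq:NS}.
Forces of different lengths are compared after extension by zero. The letter
$\Theta$ always denotes a compact metric space of parameters. A \emph{pulse} is a
continuous map $(\theta,t)\mapsto f_\theta(t)$ from $\Theta\times[0,T]$ to $E$
which vanishes for $t=0$ and $t=T$. A concatenation of pulses is a pulse.

\section{Navier--Stokes equations with periodic boundary conditions}

Put $B(v,w)=(\mathcal{K}v\cdot\nabla)w$ and $L_\zeta w=B(\zeta,w)+B(w,\zeta)$. For a
real trigonometric polynomial $\zeta$, the operator $L_\zeta$ is the transport by a
smooth divergence free field plus a bounded operator. It generates a strongly
continuous group on $H$, which preserves smooth functions. In the Fourier basis the
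operator $L_k:=L_{e_k}$ reads
\begin{equation}
  \label{eq:c}
  L_ke_l=c(k,l)\,e_{k+l},\qquad c(k,l)=(k\times l)\bigl(|k|^{-2}-|l|^{-2}\bigr).
\end{equation}
In particular $B(\zeta,\zeta)=0$ for $\zeta\in E_k$.

\subsection{Basic estimates}

The following facts are standard, see \cite{T}.

\begin{lemma}
  \label{lem:basic}
  For $w(0)\in H$ and $f\in L^\infty(0,T;H)$, equation \eqref{eq:NS} has a unique
  solution in $C([0,T];H)\cap L^2(0,T;H^1)$. Moreover,
  \begin{description}
    \item[(a)] $\|w(t)\|\leq e^{-\nu t}\|w(0)\|+\int_0^te^{-\nu(t-s)}\|f(s)\|\,ds$,
    \item[(b)] the map $(w(0),f)\mapsto w\in C([0,T];H)$ is Lipschitz on bounded
    sets for the norm of $H\times L^1(0,T;H)$,
    \item[(c)] $\Phi(f)$ maps bounded sets to relatively compact sets,
    \item[(d)] $|\frac{d}{dt}\pi w|\leq C_N(\|w\|^2+\|w\|)+\|f\|$.
  \end{description}
\end{lemma}

\begin{lemma}
  \label{lem:compare}
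  Let $w$ solve \eqref{eq:NS}, and let a smooth function $W$ solve \eqref{eq:NS}
  with the force $f+\mathcal{R}$. Then
  \[
    \|w(T)-W(T)\|\leq\exp\Bigl(\int_0^T\|\nabla W\|_{L^\infty}dt\Bigr)
    \Bigl(\|w(0)-W(0)\|+\int_0^T\|\mathcal{R}\|\,dt\Bigr).
  \]
\end{lemma}
\noindent\textbf{Proof:} The difference $v=w-W$ satisfies
$\partial_tv+B(w,v)+B(v,W)-\nu\Delta v=-\mathcal{R}$. The term $B(w,v)$ is
orthogonal to $v$, and $\|\mathcal{K}v\|\leq\|v\|$. Hence
$\frac{d}{dt}\|v\|\leq\|\nabla W\|_{L^\infty}\|v\|+\|\mathcal{R}\|$. \qed

\subsection{Responses and invariant sections}

Let $\tau$ be an invertible measure preserving map of a probability space
$\Omega_0$, and let $P_\xi\colon H\to H$ be given for $\xi\in\Omega_0$. An
\emph{invariant section} is a measurable map $V\colon\Omega_0\to H$ such that
$V(\tau\xi)=P_\xi V(\xi)$ almost everywhere.

\begin{lemma}
  \label{lem:section}
  Let $(\tau_t)$ be the special flow over $\tau$ under a function $T(\xi)>0$. Let
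  $P_\xi$ be the time shift for the force $F(\tau_t\xi)$, $0\leq t\leq T(\xi)$. If
  $F$ has a response, then there is an invariant section.
\end{lemma}
\noindent\textbf{Proof:} The set of points $\xi$ for which $U(\tau_t\xi)$ agrees for
almost all $t$ with a solution $w_\xi(t)$ is invariant under the flow and has full
measure. Therefore it contains almost every point of the base $\Omega_0$. For such
points put
\[
  V(\xi)=w_\xi(0)=\lim_{j\to\infty}j\int_0^{1/j}U(\tau_t\xi)\,dt .
\]
This map is measurable by the Fubini theorem, and
$V(\tau\xi)=w_\xi(T(\xi))=P_\xi V(\xi)$. \qed

\begin{lemma}
  \label{lem:inball}
  If $\|P_\xi w\|\leq\max\{R,\|w\|/2\}$ for all $w$ and almost all $\xi$, then every
  invariant section satisfies $\|V\|\leq R$ almost everywhere.
\end{lemma}
\noindent\textbf{Proof:} We have $\|V\circ\tau^j\|\leq\max\{R,2^{-j}\|V\|\}$. Hence
$\Prob(\|V\|>R)\leq\Prob(\|V\|>2^jR)$, which tends to zero. \qed

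\section{Topological theorems}
\label{sec:top}

This section is finite-dimensional. We construct the maps which will later be
imitated by time shifts.

\subsection{A contractible complex without invariant simplices}

Let $\Gamma=\Z_{30}\times\Z_{30}$, written multiplicatively, with the standard
generators $g_1,g_2$.

\begin{theorem}[\cite{O,I}]
  \label{thm:oliver}
  The group $\Gamma$ acts simplicially on some finite contractible simplicial
  complex $X$ so that no simplex is invariant under the whole group.
\end{theorem}

Indeed, Oliver \cite{O} proved that a finite abelian group acts smoothly on some
closed disc without a common fixed point if and only if at least three of its Sylow
subgroups are not cyclic. By \cite{I}, a smooth action of a finite group has an
equivariant triangulation. The barycentre of an invariant simplex would be a common
fixed point.

Let $1,\dots,n$ be the vertices of $X$. We regard a simplex as a nonempty set of
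vertices, and $X$ as a subcomplex of the standard simplex
$\{x_i\geq0,\ \sum x_i=1\}\subset\R^n\subset\C^n$. Then $\Gamma$ acts on $\C^n$ by
permutation matrices. A compact contractible polyhedron is an absolute retract, so
there is a continuous retraction $r\colon\C^n\to X$. For $x\in X$ put
\[
  \sigma(x)=\Bigl\{i:\ x_i>\frac1{2n}\Bigr\},\qquad
  \kappa(x)_i=\frac{(x_i-\frac1{2n})_+}{\sum_j(x_j-\frac1{2n})_+}.
\]
The set $\sigma(x)$ is a simplex of $X$. The map $\kappa\colon X\to X$ is continuous
and commutes with $\Gamma$. The coordinates of $g\kappa(x)$ vanish outside
$g\sigma(x)$. Therefore, for $x,x'\in X$ and $g\in\Gamma$,
\begin{equation}
  \label{eq:carrier}
  |x'-g\kappa(x)|\leq\frac1{2n}\quad\Longrightarrow\quad\sigma(x')\subset g\sigma(x).
\end{equation}

\subsection{Random iterations}

Define $G^0_g(z)=g\kappa(r(z))$ for $g\in\Gamma$ and $z\in\C^n$. The map $r$ is
continuous and is the identity on the compact set $X$. So by \eqref{eq:carrier}
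there is $\eps_0>0$ such that
\begin{equation}
  \label{eq:G0}
  |z'-G^0_g(z)|\leq\eps_0\quad\Longrightarrow\quad
  \sigma(r(z'))\subset g\sigma(r(z)).
\end{equation}

\begin{theorem}
  \label{thm:random}
  Let $\tau$ be an invertible measure preserving map of a probability space
  $\Omega_0$, and let $\gamma\colon\Omega_0\to\Gamma$ be measurable. Assume one of
  the following.
  \begin{description}
    \item[(a)] The map $(\xi,g)\mapsto(\tau\xi,\gamma(\xi)g)$ of
    $\Omega_0\times\Gamma$ is ergodic.
    \item[(b)] The map $\tau$ is the shift of a two-sided sequence of independent,
    identically distributed variables. The function $\gamma$ depends only on the
    variable with index $0$, and takes each of the values $g_1,g_2$ with positive
    probability.
  \end{description}
  Then there is no measurable map $\Sigma$ from $\Omega_0$ to the set of simplices
  of $X$ such that $\Sigma(\tau\xi)\subset\gamma(\xi)\Sigma(\xi)$ almost everywhere.
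\end{theorem}
\noindent\textbf{Proof:} Suppose that $\Sigma$ exists. The cardinalities of the two
sides of the inclusion have the same integral, so
$\Sigma(\tau\xi)=\gamma(\xi)\Sigma(\xi)$ almost everywhere. In each case we find a
simplex invariant under $\Gamma$, which contradicts Theorem~\ref{thm:oliver}.

In case (a) the function $(\xi,g)\mapsto g^{-1}\Sigma(\xi)$ is invariant, hence
constant. Its value is the required simplex.

In case (b) put $\gamma_j=\gamma\circ\tau^j$. Given $\eps>0$, choose $j$ and a map
$\Sigma'$ which depends only on the variables with indices in $[-j,j]$ and satisfies
$\Prob(\Sigma\neq\Sigma')<\eps$. We have
\[
  \Sigma=\gamma_{-1}\cdots\gamma_{-j-1}\,\Sigma\circ\tau^{-j-1}
  =(\gamma_{j-1}\cdots\gamma_0)^{-1}\,\Sigma\circ\tau^{j}.
\]
Replace $\Sigma$ by $\Sigma'$ in the last two expressions and let $\eps\to0$. It
follows that $\Sigma$ is almost surely a function of the variables with negative
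indices, and also a function of those with nonnegative indices. Thus $\Sigma$ is
independent of itself, hence constant. Its value is invariant under $g_1$ and
$g_2$. \qed

\subsection{Iterations over a rotation}

A continuous function on a torus cannot switch between elements of $\Gamma$. We
shall apply $g_2$ at every step, and let $g_1$ appear when the phase goes once
around the circle.

Choose a continuous one-parameter group $g_1^\theta$ of unitary matrices with
$g_1^1=g_1$. Define $\rho_\theta\colon\C^n\to X$ by
\[
  \rho_\theta(z)=r\Bigl((1-\theta)\,r(g_1^{-\theta}z)
  +\theta\,g_1^{-1}r(g_1^{1-\theta}z)\Bigr),\qquad 0\leq\theta\leq1 .
\]
Since $\rho_1=g_1^{-1}\rho_0$, this family extends continuously to all
$\theta\in\R$ so that
\begin{equation}
  \label{eq:rho}
  \rho_{\theta+1}=g_1^{-1}\rho_\theta,\qquad
  \rho_\theta(g_1^\theta x)=x\quad\text{for }x\in X.
\end{equation}
For $a\in[0,1]$ put
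\[
  G^1_{\theta,a}(z)=g_1^{\theta+a}\,g_2\,\kappa(\rho_\theta(z)).
\]
This map is $1$-periodic in $\theta$, because $g_1$ commutes with $g_2$ and with
$\kappa$.

\begin{theorem}
  \label{thm:rotation}
  There is $\eps_1>0$ with the following property. Let $a\in[0,1]$, and let
  $\alpha\in\R^{m-1}$ be such that $(1,\alpha)$ is nonresonant and
  $|\alpha_1-a|\leq\eps_1$. Then no measurable map $z\colon\T^{m-1}\to\C^n$
  satisfies
  \[
    |z(\theta+\alpha)-G^1_{\theta_1,a}(z(\theta))|\leq\eps_1
    \quad\text{almost everywhere.}
  \]
\end{theorem}
\noindent\textbf{Proof:} By \eqref{eq:rho} and compactness we can choose $\eps_1$ so
that $|\rho_{s'}(z')-x|\leq\frac1{2n}$ whenever $x\in X$, $s\in\R$,
$|s'-s|\leq\eps_1$ and $|z'-g_1^sx|\leq\eps_1$.

Suppose that $z$ exists, and put $\Sigma(\theta)=\sigma(\rho_{\theta_1}(z(\theta)))$
for $\theta\in\R^{m-1}$. Adding $1$ to $\theta_1$ replaces $\Sigma$ by
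$g_1^{-1}\Sigma$, and $\Sigma$ is $1$-periodic in the remaining variables. By
\eqref{eq:carrier} we have $\Sigma(\theta+\alpha)\subset g_2\Sigma(\theta)$ almost
everywhere. Integrating the cardinalities shows that equality holds. Consequently
$\Sigma$ is a function on $\R^{m-1}/30\Z^{m-1}$ which is invariant under the
translation by $30\alpha$. This translation is ergodic, so $\Sigma$ is constant
almost everywhere. Its value is invariant under $g_1$ and $g_2$, contrary to
Theorem~\ref{thm:oliver}. \qed

\medskip
Almost periodic solutions will be excluded by the scalar map
$G^2_\theta(y)=3\cos2\pi(y+\theta)$.

\begin{theorem}
  \label{thm:stretch}
  Let $a\in\R$. There is no uniformly equicontinuous family of functions
  $y_j\colon\R\to\R$, $j\in\Z$, such that
  $|y_{j+1}(s)-G^2_{s+ja}(y_j(s))|\leq\frac12$ for all $j$ and $s$.
\end{theorem}
\noindent\textbf{Proof:} Put $v_j(s)=y_j(s)+s+ja$. It suffices to find, for every
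$j\geq0$, an interval of length at most $9\cdot3^{-j}$ at whose endpoints the values
of $v_j$ differ by at least $2$.

Since $|y_0|\leq\frac72$, the interval $[0,9]$ serves for $j=0$. On the interval
found for $j$, the function $v_j$ passes successively through four consecutive
points of $\frac12\Z$. One of the three resulting subintervals has at most a third
of the length, and in particular length at most $3$. At its endpoints
$\cos2\pi v_j$ takes the values $1$ and $-1$. So $y_{j+1}$ changes across it by at
least $5$, and $v_{j+1}$ by at least $2$. \qed

\section{Approximation of continuous maps by time shifts}
\label{sec:approx}

\begin{definition}
  A continuous map $(\theta,w)\mapsto G_\theta(w)$ from $\Theta\times H$ to $H$
  belongs to the class $\cG$ if for every compact $K\subset H$ and every $\eps>0$
  there is a pulse $f$, of any length, such that
  $\|\Phi(f_\theta)w-G_\theta(w)\|\leq\eps$ on $\Theta\times K$.
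\end{definition}

The class $\cG$ contains the unforced time shifts, and it is closed under limits
which are uniform on compact sets. In particular it is closed under strong limits
of bounded sequences of linear operators. It is also closed under the composition
$G'_\theta\circ G_\theta$. To see this, first approximate $G'$ on the compact set
$G(\Theta\times K)$. By Lemma~\ref{lem:basic}(b) the approximating time shifts are
Lipschitz on bounded sets, uniformly in $\theta$. It remains to approximate $G$
accurately enough on $K$.

\subsection{Translations and linearized flows}

\begin{lemma}
  \label{lem:lin}
  The class $\cG$ contains the map $w\mapsto w+b(\theta)$ for every continuous
  $b\colon\Theta\to E$. It contains $e^{tL_\zeta}$ for all $t\in\R$, $k\in\Z^2_*$
  and $\zeta\in E_k$.
\end{lemma}
\noindent\textbf{Proof:} Let $\chi$ be smooth, with $\chi(0)=0$, $\chi(1)=1$ and
$\chi'(0)=\chi'(1)=0$. Apply the pulse $\eps^{-1}\chi'(t/\eps)b(\theta)$ of length
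$\eps$. Compare the solution with $W=y+\chi(t/\eps)b(\theta)$, where $y$ is a
trigonometric polynomial taken from a fine finite net for $K$. Both $\nabla W$ and
the residual $\mathcal{R}$ are bounded independently of $\eps$, so
Lemma~\ref{lem:compare} gives the first claim.

Let $\mathcal{V}$ be the set of $v\in H$ such that the translation by $tv$ belongs
to $\cG$ for all $t\in\R$. It is a closed subspace containing $E$. Let
$\zeta\in E_k\cap\mathcal{V}$. Translate by $\zeta/\eps$, follow the unforced
equation for the time $\eps$, and subtract $\eps^{-1}e^{-\nu|k|^2\eps}\zeta$. This
defines a map $\Psi_\eps\in\cG$. The function
\[
  W(t)=\eps^{-1}e^{-\nu|k|^2t}\zeta+y(t/\eps),\qquad y(s)=e^{-sL_\zeta}y,
\]
has the residual $\eps^{-1}(e^{-\nu|k|^2t}-1)L_\zeta y+B(y,y)-\nu\Delta y$, with $y$
evaluated at $t/\eps$. This is bounded on $[0,\eps]$ independently of $\eps$. By
Lemma~\ref{lem:compare},
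\[
  \|\Psi_\eps w-e^{-L_\zeta}y\|\leq
  e^{\|\nabla\zeta\|_{L^\infty}+C_y\eps}\bigl(\|w-y\|+C_y\eps\bigr).
\]
Hence $\Psi_\eps\to e^{-L_\zeta}$ uniformly on compact sets. Replacing $\zeta$ by
$-t\zeta$ we obtain $e^{tL_\zeta}\in\cG$.

It remains to prove that the symmetric set
$\mathcal{Z}=\{k:E_k\subset\mathcal{V}\}$ is all of $\Z^2_*$. Let
$k,l\in\mathcal{Z}$, $\zeta\in E_k$ and $v\in E_l$. Conjugation of translations by
$e^{tL_\zeta}$ shows that $e^{tL_\zeta}v\in\mathcal{V}$, and therefore
$L_\zeta v\in\mathcal{V}$. By \eqref{eq:c}, $k+l\in\mathcal{Z}$ whenever $k$ and $l$
are not parallel and $|k|\neq|l|$. From $(1,0)$ and $(1,1)$ we obtain in turn
$(0,1)$, $(2,1)$, $(2,0)$ and $(1,-1)$. A unit vector may be added to any point with
both coordinates nonzero. Starting from $(\pm1,\pm1)$, this gives the four open
quadrants and then the axes. \qed

\subsection{Linear maps}

Let $\mathfrak{L}$ be the set of bounded operators $A$ on $H$ such that
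$e^{tA}\in\cG$ for all $t\in\R$. By the Lie product formulas, $\mathfrak{L}$ is a
real Lie algebra. It is closed in the operator norm, and it is invariant under
conjugation by the groups of Lemma~\ref{lem:lin}. Let $J_l$ be the operator which
sends $e_{\pm l}$ to $\pm ie_{\pm l}$ and annihilates the other modes.

\begin{lemma}
  \label{lem:rot}
  $J_l\in\mathfrak{L}$ for every $l\in\Z^2_*$.
\end{lemma}
\noindent\textbf{Proof:} Fix $k$ and put $Y=L_{\cos k\cdot x}$ and
$Z=L_{\sin k\cdot x}$. By \eqref{eq:c}, $[Y,Z]e_l=\frac i2d_k(l)e_l$, where
\[
  d_k(l)=(k\times l)^2\bigl(|k|^{-2}-|l|^{-2}\bigr)
  \bigl(|k-l|^{-2}-|k+l|^{-2}\bigr),\qquad d_k(\pm k)=0.
\]
The space $H$ is the orthogonal sum of the subspaces $H_j$, $j\geq0$, spanned by the
modes with $|k\times l|=j$. Each $H_j$ is invariant under $Y$ and $Z$, and both
operators are bounded on it. Hence, for $t>0$ and $s=\sqrt{t/M}$,
\begin{equation}
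  \label{eq:comm}
  \bigl(e^{sY}e^{sZ}e^{-sY}e^{-sZ}\bigr)^M\longrightarrow e^{t[Y,Z]}
  \quad\text{as }M\to\infty,
\end{equation}
in the operator norm on each $H_j$.

We need a bound uniform in $j$. Put $\Lambda e_l=(1-|k|^2|l|^{-2})e_l$. For
$\zeta\in E_k$ we have $L_\zeta=(\mathcal{K}\zeta\cdot\nabla)\Lambda$, so
$e^{sL_\zeta}$ preserves the quadratic form $\langle\Lambda w,w\rangle$. If
$j\geq2|k|^2$, then $|l|\geq2|k|$ for all modes of $H_j$, and
$\frac34\leq\Lambda\leq1$ there. On these subspaces the products in \eqref{eq:comm}
have norm at most $2/\sqrt3$. Thus they are bounded on $H$ uniformly in $M$, and
they converge strongly. Exchanging $Y$ and $Z$ covers negative $t$. We conclude that
$\cG$ contains the isometries
\begin{equation}
  \label{eq:mult}
  e_l\mapsto\exp\Bigl(i\sum_kt_kd_k(l)\Bigr)e_l
\end{equation}
for all finitely supported real sequences $(t_k)$.

The function $d_k(l)$ is odd in $l$. Choose one vector from each pair $\pm l$. We
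claim that the corresponding functions $k\mapsto d_k(l)$ on $\Z^2_*$ are linearly
independent. Each of them is given, outside a finite set, by a rational function of
$(k_1,k_2)$. A linear relation between them would therefore hold identically on
$\C^2$. The function with index $l$ has a pole along the complex line
$k_1-l_1=i(k_2-l_2)$, because neither $k\times l$ nor $k_1^2+k_2^2-|l|^2$ vanishes
identically on this line. The poles of the function with index $l'$ lie on lines
through $0$, $l'$ and $-l'$. The only real point of our line is $l$, so the pole
cannot cancel. This proves the claim.

Consequently the phases in \eqref{eq:mult} can be prescribed arbitrarily on any
finite set of the chosen vectors. Letting this set grow, we obtain $e^{tJ_l}$ as a
strong limit. \qed

\begin{lemma}
  \label{lem:bounded}
  Every bounded linear operator on $H$ belongs to $\cG$.
\end{lemma}
\noindent\textbf{Proof:} Consider the elements of $\mathfrak{L}$ whose matrices in
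the basis $(e_l)$ have finitely many nonzero entries. Let $\mathfrak{F}$ be their
complex span. It is a Lie algebra. It is also invariant under $[L_k,\cdot\,]$.
Indeed, such an element $A$ acts within finitely many of the subspaces $H_j$. So for
$\zeta\in E_k$ the curve $e^{tL_\zeta}Ae^{-tL_\zeta}\in\mathfrak{L}$ is
differentiable in norm, and $[L_\zeta,A]\in\mathfrak{L}$.

Let $A_{p,l}$ be the matrix unit which sends $e_l$ to $e_p$. The matrix units are
common eigenvectors of the commuting maps $[J_q,\cdot\,]$, $q\in\Z^2_*$. For
$p\neq l$, the only units with the same eigenvalues as $A_{p,l}$ are $A_{p,l}$ and
$A_{-l,-p}$. By Lemma~\ref{lem:rot}, $\mathfrak{F}$ contains, together with any
element, its component in the span of these two units. We also have
\begin{equation}
  \label{eq:ad}
  [L_k,A_{p,l}]=c(k,p)A_{p+k,l}-c(k,l-k)A_{p,l-k},
\end{equation}
where terms with a zero index are omitted.

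Take $l=(2,0)$ and $k=(-1,1)$. One of the components of
$[L_k,A_{l,l}-A_{-l,-l}]\in\mathfrak{F}$ is
$c(k,l)A_{l+k,l}+c(k,-l-k)A_{-l,-l-k}$. The first coefficient is $-\frac12$, and the
second vanishes because $|l+k|=|k|$. Hence $A_{(1,1),(2,0)}\in\mathfrak{F}$.

Now let $A_{p,l}\in\mathfrak{F}$ with $p\neq\pm l$. If $k\neq l-p$, the two terms in
\eqref{eq:ad} are different components, so each of them belongs to $\mathfrak{F}$.
Given $p'\neq l$, choose $q\neq\pm l$ such that $c(q-p,p)\,c(p'-q,q)\neq0$. This
excludes only finitely many lines and circles. We obtain $A_{q,l}\in\mathfrak{F}$,
and then $A_{p',l}\in\mathfrak{F}$. Likewise, given $l'\neq p$, a vector
$q\neq\pm p$ with $c(l-q,q)\,c(q-l',l')\neq0$ gives $A_{p,q}\in\mathfrak{F}$, and
then $A_{p,l'}\in\mathfrak{F}$. To reach a prescribed off-diagonal unit we move the
first index far away, then set the second index, and then set the first one. Thus
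$\mathfrak{F}$ contains all off-diagonal units, and hence all finite matrices with
zero trace.

Taking real parts, we see that $\cG$ contains $A\oplus\mathrm{id}$ for every
$A\in SL(N,\R)$ and every $N$. If $A$ is only invertible, we compensate its
determinant by rescaling one further basis vector, and let the index of that vector
tend to infinity. The strong limit is $A\oplus\mathrm{id}$. Singular matrices follow
by continuity. Finally, any bounded operator $A$ is the strong limit of
$\pi A\pi+(\mathrm{id}-\pi)$ as $N\to\infty$. \qed

\subsection{Nonlinear maps}

\begin{theorem}
  \label{thm:approx}
  Let $G\colon\Theta\times\R^N\to\R^N$ be continuous and let $R,\eps>0$. There is a
  pulse $f$ such that
  \[
    \|\Phi(f_\theta)w-G_\theta(\pi w)\|\leq\eps
    \quad\text{for all }\theta\in\Theta\text{ and }\|w\|\leq R.
  \]
\end{theorem}
\noindent\textbf{Proof:} Call a map $G\colon\Theta\times\R^N\to\R^{N'}$
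\emph{admissible} if $G\circ\pi\in\cG$. Compositions of admissible maps are
admissible. Linear maps are admissible by Lemma~\ref{lem:bounded}. So is
$a\mapsto(a,b(\theta))$ for a continuous real function $b$. To realize it, we store
$a$ in modes orthogonal to $E$, add $b(\theta)\cos x_1$, and read off the result by
a linear map.

Next we show that $a\mapsto(a,a_1a_2)$ is admissible. A direct computation gives
$L_{\cos x_1}\cos2x_2=-\frac32\sin x_1\sin2x_2$. Put
\begin{align*}
  W_1&=a_1e^{-\nu t}\cos x_1+a_2e^{-4\nu t}\cos2x_2,\\
  W_2&=\tfrac32a_1a_2\,te^{-5\nu t}\sin x_1\sin2x_2
  +\sum_{j=1}^Na_je^{-\nu(j+1)^2t}\cos(j+1)x_1 .
\end{align*}
Then $W=\beta W_1+\beta^2W_2$ solves the unforced equation with a residual
$O(\beta^3)$, uniformly for bounded $a$, and $W(0)$ is linear in $a$. By
Lemma~\ref{lem:compare}, the solution starting at $W(0)$ equals $W(1)+O(\beta^3)$ at
$t=1$. The modes present in $W_2$ are distinct from one another and from those of
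$W_1$. Their coefficients, divided by suitable multiples of $\beta^2$, form the
vector $(a,a_1a_2)+O(\beta)$. We let $\beta\to0$.

These three operations generate all polynomial maps with coefficients in
$C(\Theta)$. By the Stone--Weierstrass theorem, every continuous $G$ is admissible.

To pass from compact sets to the ball, let $\Phi_s$ be the unforced time shift of
length $s$. By Lemma~\ref{lem:basic}(a),(d), for small $s>0$ we have
$|G_\theta(\pi\Phi_sw)-G_\theta(\pi w)|\leq\eps/2$ on the ball. By
Lemma~\ref{lem:basic}(c), the image of the ball under $\Phi_s$ has compact closure.
We follow $\Phi_s$ by a pulse which approximates $G\circ\pi$ on this closure with
accuracy $\eps/2$. \qed

\section{Trapping regions and the absorbing set}
\label{sec:trap}

Theorem~\ref{thm:approx} gives no information outside the chosen ball. We now
arrange that the ball on which the approximation holds absorbs every solution.

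\begin{theorem}
  \label{thm:global}
  Let $G\colon\Theta\times\R^N\to\R^N$ be continuous and bounded, and let $\eps>0$.
  There are $R$ and $T_0$ such that for every $T\geq T_0$ one can find a pulse $f$
  of length $T$ and $\delta_0>0$ with the following property. Let $\theta\in\Theta$,
  and let $f'\in L^\infty(0,T';H)$ satisfy
  \begin{equation}
    \label{eq:near}
    |T'-T|\leq\delta_0,\qquad\|f'-f_\theta\|_{L^1(0,\infty;H)}\leq\delta_0 .
  \end{equation}
  Then
  \begin{description}
    \item[(A)] $\|\Phi(f')w\|\leq\max\{R,\|w\|/2\}$ for all $w\in H$,
    \item[(B)] $|\pi\Phi(f')w-G_\theta(\pi w)|\leq\eps$ whenever $\|w\|\leq R$.
  \end{description}
\end{theorem}
\noindent\textbf{Proof:} The order of the choices is important. We construct first
the trapping regions, then the radius $R$, then the pulse which imitates $G$, and
last the length $T$.

\paragraph{Step 1} Fix $h>0$ with $4h\sqrt N\leq\eps$. Let $\mu\colon\R\to\R$ be
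continuous, nondecreasing, and equal to $jh$ on $[jh-h/4,jh+h/4]$ for every
$j\in\Z$. We apply $\mu$ to vectors coordinatewise. Consider the finitely many
closed cubes $Q$ of the grid $h\Z^N$ which meet the range of $G$. Let
$\mathcal{N}(Q)$ be the closed $h/4$-neighbourhood of $Q$ in $H$. Then
\[
  \mu(\pi w)\in Q\quad\text{for }w\in\mathcal{N}(Q).
\]
Theorem~\ref{thm:approx} gives a pulse $f^{\rm I}$, independent of $\theta$ and of
some length $T_1$, such that $\|\Phi(f^{\rm I})w-\mu(\pi w)\|\leq h/8$ on all the
sets $\mathcal{N}(Q)$. The images of these sets are relatively compact. Hence there
is $s_0>0$ such that the unforced flow moves their points by at most $h/8$ during
the time $s_0$. Let $f^{{\rm I},s}$ be $f^{\rm I}$ followed by the zero force of
length $s\in[0,s_0]$. Each $\mathcal{N}(Q)$ is then a trapping region:
\begin{equation}
  \label{eq:trap}
  \Phi(f^{{\rm I},s})\,\mathcal{N}(Q)\subset\mathcal{N}(Q).
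\end{equation}

\paragraph{Step 2} Put $R=1+\nu^{-1}\max\|f^{\rm I}\|$. Theorem~\ref{thm:approx}
gives a pulse $f^{\rm II}$, of some length $T_2$, such that
$\|\Phi(f^{\rm II}_\theta)w-G_\theta(\pi w)\|\leq h/4$ for $\|w\|\leq R$. Every
sufficiently large $T$ has the form $T_2+j(T_1+s)$ with an integer $j\geq1$ and
$s\in[0,s_0]$. Let $f_\theta$ consist of $f^{\rm II}_\theta$ followed by $j$ copies
of $f^{{\rm I},s}$.

Let $\|w\|\leq R$, and let $Q$ be a cube containing $G_\theta(\pi w)$. Then
$\Phi(f^{\rm II}_\theta)w\in\mathcal{N}(Q)$, and by \eqref{eq:trap} also
$\Phi(f_\theta)w\in\mathcal{N}(Q)$. Therefore, however large $j$ is,
\begin{equation}
  \label{eq:B0}
  |\pi\Phi(f_\theta)w-G_\theta(\pi w)|\leq h\sqrt N+h/4\leq\eps/2 .
\end{equation}

\paragraph{Step 3} By the definition of $R$,
\[
  \int_0^Te^{-\nu(T-t)}\|f_\theta(t)\|\,dt\leq
  e^{-\nu(T-T_2)}T_2\max\|f^{\rm II}\|+R-1 .
\]
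Choose $T_0$ so that for $T\geq T_0$ the right-hand side is at most $R-\frac12$ and
$e^{-\nu T}\leq1/(16R)$. If $\delta_0$ is small, then Lemma~\ref{lem:basic}(a) gives
\[
  \|\Phi(f')w\|\leq\frac{\|w\|}{8R}+R-\frac14
\]
for all $f'$ satisfying \eqref{eq:near}. The right-hand side is at most $R$ for
$\|w\|\leq2R$, and at most $\|w\|/2$ for $\|w\|\geq2R$. This proves (A). After
decreasing $\delta_0$, property (B) follows from \eqref{eq:B0} and
Lemma~\ref{lem:basic}(b),(d). \qed

\section{Proof of Theorems~\ref{thm:main1} and \ref{thm:main2}}

For both theorems we apply Theorem~\ref{thm:global} with $\Theta=\Gamma$,
$\R^N=\C^n$, $G=G^0$ and $\eps=\eps_0$. We obtain $R$, $T$, $\delta_0$ and forces
$f_g$, $g\in\Gamma$. By (B) and \eqref{eq:G0}, if $f'$ satisfies \eqref{eq:near}
with $\theta=g$, then
\begin{equation}
  \label{eq:step}
  \sigma\bigl(r(\pi\Phi(f')w)\bigr)\subset g\,\sigma\bigl(r(\pi w)\bigr)
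  \quad\text{for }\|w\|\leq R .
\end{equation}

\paragraph{Proof of Theorem~\ref{thm:main1}} Clearly (i) implies (ii). That (iii)
implies (i) is classical. Over a fixed point we take a steady solution \cite{L,T}.
Over a periodic orbit the time shift by the period is compact and maps the ball of
radius $\nu^{-1}\sup\|F\|$ into itself, so the Schauder theorem applies.

Assume that (iii) fails. Since the flow is ergodic, it is then aperiodic. We use two
results from ergodic theory.
\begin{itemize}
  \item Rudolph \cite{R}: if $T,T'>0$ and $T'/T$ is irrational, then every
  aperiodic ergodic flow is isomorphic to a special flow under a function which
  takes only the values $T$ and $T'$.
  \item Zimmer \cite{Z}: every ergodic automorphism of a nonatomic standard
  probability space has a cocycle, with values in any given compact metrizable
  group, whose skew product is ergodic.
\end{itemize}
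Choose $T'\in(T,T+\delta_0)$ with $T'/T$ irrational, and represent our flow in this
way over a map $\tau$ of $\Omega_0$. This map is ergodic and aperiodic, so there is
$\gamma\colon\Omega_0\to\Gamma$ satisfying condition (a) of
Theorem~\ref{thm:random}. Define $F$ at the point of height $t$ above
$\xi\in\Omega_0$ to be $f_{\gamma(\xi)}(t)$ for $t\leq T$, and zero for $t>T$. Then
$F$ is bounded and measurable, with values in $E$.

Suppose that $F$ has a response. Lemma~\ref{lem:section} gives an invariant section
$V$. By (A) and Lemma~\ref{lem:inball}, $\|V\|\leq R$ almost everywhere. By
\eqref{eq:step}, the map $\Sigma=\sigma(r(\pi V))$ satisfies
$\Sigma(\tau\xi)\subset\gamma(\xi)\Sigma(\xi)$. This contradicts
Theorem~\ref{thm:random}, so (ii) fails. \qed

\paragraph{Proof of Theorem~\ref{thm:main2}} Let $g_0$ be the identity of $\Gamma$.
For $i=0,1,2$ choose distinct $f_i\in C_c^\infty((0,T);E)$ with
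$\|f_i-f_{g_i}\|_{L^1}\leq\delta_0/2$. Take $\delta\leq\delta_0/(2T)$ so small that
the three balls in the statement are disjoint. Let $i(\eta_j)$ be the index of the
ball containing $\eta_j$.

Suppose that $p$ and $V$ exist. Group the variables $\eta_j$ into consecutive blocks
of length $p$, and let $\tau$ be the shift of the sequence of blocks. Then $V$ is an
invariant section for the maps $\Phi(\eta_{p-1})\circ\dots\circ\Phi(\eta_0)$. By (A)
and Lemma~\ref{lem:inball}, almost surely the solution starting at $V$ lies in the
ball of radius $R$ at the times $0,T,\dots,pT$. Put $\Sigma=\sigma(r(\pi V))$.
Applying \eqref{eq:step} $p$ times gives
\[
  \Sigma\circ\tau\subset\gamma\Sigma,\qquad
  \gamma=g_{i(\eta_{p-1})}\cdots g_{i(\eta_0)} .
\]
Since $g_0$ is the identity, $\gamma$ takes each of the values $g_1$ and $g_2$ with
positive probability. This contradicts case (b) of Theorem~\ref{thm:random}. \qed

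\section{Proof of Theorem~\ref{thm:main3}}

We first construct the force, then exclude responses, and finally exclude almost
periodic solutions.

\paragraph{Step 1} Apply Theorem~\ref{thm:global} with $\Theta=\T\times[0,1]$,
$\R^N=\C^n\times\R$, $\eps=\min\{\eps_1,\frac12\}$ and
\[
  G_{\theta,a}(z,y)=\bigl(G^1_{\theta,a}(z),\,G^2_\theta(y)\bigr).
\]
This gives $R$ and $T_0$. Since $m\geq2$ and $\omega^*$ is nonresonant, there is a
primitive vector $k\in\Z^m$ with $0<k\cdot\omega^*\leq1/T_0$. Put
$T=1/(k\cdot\omega^*)$, and take the corresponding $f$ and $\delta_0$.

The statement of the theorem is invariant under $GL(m,\Z)$. Completing $k$ to a
basis of $\Z^m$, we obtain coordinates $(\varphi_0,\theta)\in\T\times\T^{m-1}$ in
which $\omega^*=(1,\alpha^*)/T$. Adding a multiple of $k$ to the second basis
vector, we may assume that $a:=\alpha_1^*$ lies in $(0,1)$. Define
\[
  F^0(s,\theta+s\alpha^*)=f_{\theta_1,a}(sT),\qquad0\leq s\leq1,\quad
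  \theta\in\T^{m-1}.
\]
The pulse vanishes at both ends, so $F^0$ is a continuous map from $\T^m$ to $E$.

Let $(F,\omega)$ be close to $(F^0,\omega^*)$, with $\omega$ nonresonant, and write
$\omega=(1,\alpha)/T'$. The linear flow is the special flow, under the constant
$T'$, over the rotation by $\alpha$ of the torus $\{\varphi_0=0\}$. Let $P_\theta$ be
the time shift for the force $F((0,\theta)+\omega t)$, $0\leq t\leq T'$. By uniform
continuity there is an open neighbourhood of $(F^0,\omega^*)$ in which all these
forces satisfy \eqref{eq:near}, with the parameter $(\theta_1,a)$, and
$|\alpha_1-a|\leq\eps_1$. We choose a trigonometric polynomial
$F^*\colon\T^m\to E$ and $\delta>0$ so that all pairs in the statement lie in this
neighbourhood. For these pairs every $P_\theta$ has the properties (A) and (B).

\paragraph{Step 2} Suppose that $F$ has a response. Lemmas~\ref{lem:section} and
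\ref{lem:inball} give a measurable map $V$ with $V(\theta+\alpha)=P_\theta V(\theta)$
and $\|V(\theta)\|\leq R$ almost everywhere. By (B), the $\C^n$-component of $\pi V$
is a map of the kind excluded by Theorem~\ref{thm:rotation}. This proves (i).

\paragraph{Step 3} Suppose that $w\colon\R\to H$ is an almost periodic solution. We
embed it in a continuous family of solutions with shifted phases. Write
$\omega=(\omega_0,\dots,\omega_{m-1})$. Choose a $\mathbb{Q}$-linear map
$\ell\colon\R\to\R$ with $\ell(\omega_1)=1$ and $\ell(\omega_j)=0$ for $j\neq1$. For
a trigonometric polynomial with coefficients in a Banach space put
\[
  \mathcal{S}_s\sum_jb_je^{2\pi i\lambda_jt}
  =\sum_jb_je^{2\pi i(\lambda_jt+\ell(\lambda_j)s)},\qquad s\in\R .
\]
Fix $s$ and a countable set of frequencies. By the Kronecker theorem there are times
$t_q$ such that $\lambda t_q\to\ell(\lambda)s$ modulo $1$ for every $\lambda$ in this
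set. Hence $\mathcal{S}_s$ preserves the supremum norm. Trigonometric polynomials
are dense among almost periodic functions \cite{LZ}, so $\mathcal{S}_s$ extends to
these functions. For each such function $u$, the function $\mathcal{S}_su$ is a
uniform limit of translates of $u$. Moreover, $s\mapsto\mathcal{S}_su$ is uniformly
continuous in the supremum norm.

Apply this to the pair $u(t)=(w(t),F(\omega t))$. By Lemma~\ref{lem:basic}(b), the
function $w^s=\mathcal{S}_sw$ is a bounded solution of \eqref{eq:NS} on $\R$, for
the force in which the phase $\theta_1$ is increased by $s$. Since $w^s$ is bounded
for negative times, (A) implies that $\|w^s(jT')\|\leq R$ for all $j\in\Z$. Let
$y_j(s)$ be the last coordinate of $\pi w^s(jT')$. These functions are uniformly
equicontinuous, and by (B)
\[
  \bigl|y_{j+1}(s)-G^2_{s+j\alpha_1}(y_j(s))\bigr|\leq\tfrac12 .
\]
This contradicts Theorem~\ref{thm:stretch}, and (ii) is proved. \qed

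\section{Conclusion}

The steady and the periodic cases are the only ones in which the Navier--Stokes
equations on the two-dimensional torus have a response to every force. Outside
Section~\ref{sec:approx}, the construction of the counterexamples uses the equation
only through Lemma~\ref{lem:basic}. It therefore applies to any dissipative equation
for which that lemma and Theorem~\ref{thm:approx} hold.

Our forces are large, and we have not estimated their size. The proof uses a uniform
bound on the force, so it does not cover white noise. It also does not exclude
measurable invariant families of finite sets with more than one point. We do not
know whether such a family exists for every stationary force.

\end{document}
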